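# Critical statistics and thermodynamics of a mesoscopic Bose gas at strong coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kocharovsky and Kocharovsky expressed the critical statistics and thermodynamics of the canonical ideal Bose gas in a periodic box through one function of the scaled number of atoms. We prove the corresponding formulas for an interacting gas with a smooth pair potential of positive type. They give the partition function, all moments of the condensate occupation, the average energy and the heat capacity in terms of a classical field, with power-law error bounds. Existing derivations of the classical-field description require the Fourier coefficients of the potential to be at most of order $N^{-2/3}$, in units of the lowest excitation energy. We allow them to reach $N^{1/3-\epsilon}$. This range includes the Kac scaling, in which the interaction energy is extensive. For potentials with finitely many harmonics we also find the strong-coupling limit. It is a new family of universal functions that depend on which harmonics are present, but not on their amplitudes. We give these functions as finite-dimensional integrals and derive their asymptotics on both wings of the critical region.

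## I. THE PROBLEM OF THE CRITICAL REGION IN AN INTERACTING MESOSCOPIC GAS

In a finite trap, Bose–Einstein condensation is spread over a range of atom numbers. For an ideal gas in a periodic box, Kocharovsky and Kocharovsky [1] resolved this range in the canonical ensemble. They cut off the distribution of the noncondensate occupation at the total number of atoms $N$ and found its scaling limit. From that limit they obtained universal functions for the order parameter, its fluctuations, the energy and the heat capacity. They left the weakly interacting gas for later work. Other traps, and rigorous limit theorems for the ideal gas, are treated in [2–5].

With interaction, the critical region is expected to be described by a classical field [6], and the first correction to the condensate distribution was calculated in [7]. Let $\lambda_k$ be the Fourier coefficients of the pair potential and $1/\beta\sim N^{2/3}$ the temperature, both in units of the lowest excitation energy. The couplings of the classical field are $G_k=\lambda_k/\beta$. The rigorous results known to us all require bounded $G_k$.

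Lewin, Nam and Rougerie [8] and Fröhlich, Knowles, Schlein and Sohinger [9] derived the field theory at fixed $G_k$ in the grand canonical ensemble. Nam, Zhu and Zhu [10] and Liang [11] let the range of the potential shrink, with $G_k$ still bounded. Dinh and Rougerie [12] treated the canonical ensemble in one dimension. Deuchert, Nam and Napiórkowski [13] found the grand canonical condensate statistics for $\lambda_k\sim1/N$, where $G_k\to0$.

Bounded $G_k$ means an interaction energy per atom that vanishes as $N\to\infty$. For a Kac potential of fixed integral, that energy is comparable to the temperature, and $G_k\sim N^{1/3}$. Kac potentials have been studied by expansions in the normal phase [14] and in the Hartree–Fock approximation [15].

Here we extend the solution of [1] to couplings as large as $G_k\sim N^{1-\epsilon}$. The difficulty is that the interacting partition function becomes a very small fraction of the ideal one. An additive comparison with the classical field then gives no information, and relative errors must be controlled.

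The results are stated in Sec. II. Section III collects estimates on Brownian loops. In Sec. IV we prove that the classical critical function varies slowly relative to its own size, however large the couplings are. This gives the condensate statistics in Sec. V and the thermodynamics in Sec. VI. The strong-coupling universal functions are derived in Sec. VII.

We use the loop representations of Ginibre, Symanzik and Le Jan [16–18] and the auxiliary-field representation employed in [9]. We also use Cramér's exponential tilting and Davies' exponential conjugation [19].

## II. CONSTRAINT CUT OFF IN THE INTERACTING GAS

### A. Model

We scale the box to the torus $(\mathbb R/2\pi\mathbb Z)^3$, with normalized volume. Then $h=-\Delta$ has eigenvalues $k^2$, $k\in\mathbb Z^3$. The Hamiltonian of $N$ bosons is

$$H=K+W,\qquad K=\sum_ih_i,\qquad W=\frac12\sum_{k\ne0}\lambda_k|\rho_k|^2,\qquad \rho_k=\sum_ie^{-ik\cdot\mathbf r_i},$$

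with $\lambda_k=\lambda_{-k}\ge0$. The operator $W$ differs from the energy of the pair potential $\sum_k\lambda_ke^{ik\cdot\mathbf r}$ by a number that depends on $N$ but not on the temperature. Put $Z_N=\operatorname{Tr}e^{-\beta H}$ and

$$Z^{(\infty)}=\prod_{k\ne0}\frac1{1-e^{-\beta k^2}},\qquad N_c=\sum_{k\ne0}\frac1{e^{\beta k^2}-1},\qquad \eta=\beta(N-N_c).$$

Let $\bar E^{(\infty)}=-\partial_\beta\ln Z^{(\infty)}$ and $C^{(\infty)}=\beta^2\partial_\beta^2\ln Z^{(\infty)}$. The variable $\eta$ is asymptotically $\sqrt{s_2}$ times that of [1], where $s_n=\sum_{k\neq0}|k|^{-2n}$.

Fix $0<\delta\le1/3$ and put $B=\beta^{-\delta/1000}$. We assume

$$\sum_kk^2\lambda_k\le\beta^{-1/2+\delta},\qquad \sum_{|k|>B}\lambda_k\le\beta^{10}.\tag{1}$$

The first condition keeps the interaction part of the Bogoliubov frequencies, $(2N\lambda_kk^2)^{1/2}$, below the temperature. The second holds for any fixed smooth potential whose amplitude obeys the first.

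Conditions (1) also cover the Kac potential $UR^{-3}\phi(\mathbf r/R)$ in a box of side $L\to\infty$, at fixed $U$ and temperature. Here $\phi$ is a Schwartz function with $\hat\phi\ge0$, and $L^{1-1/3000}\le R\le L$.

### B. Solution in the Critical Region

Let $G_k=\lambda_k/\beta$ for $0<|k|\le B$ and $G_k=0$ otherwise. Write $I(x)=\frac12\sum_kG_k|x_k|^2$. Take independent circular complex Gaussian amplitudes $\varphi_k$, $k\ne0$, with $\mathbb E|\varphi_k|^2=k^{-2}$. The particle-number constraint fixes the remaining amplitude:

$$y=\eta-\sum_{k\ne0}\left(|\varphi_k|^2-k^{-2}\right),\qquad\varphi_0=\sqrt y.$$

The density harmonics are $\varrho_k=\sum_p\bar\varphi_p\varphi_{p+k}$, $k\neq0$. The series over the nonzero modes converge in mean square. Define

$$P_j(\eta)=\mathbb E\left[\theta(y)\,y^je^{-I(\varrho)}\right],\qquad P=P_0,\qquad\langle y^j\rangle=P_j/P.\tag{2}$$

**Theorem 1.** *Assume (1). As $\beta\to0$, uniformly in the couplings and in $|\eta|\le B$,*

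$$Z_N=Z^{(\infty)}P(\eta)\left[1+O(\beta^{\delta/2})\right],\tag{3}$$

$$\beta^j\langle n_0^j\rangle=\langle y^j\rangle+O(\beta^{\delta/2})\left(1+\langle y^j\rangle\right),\qquad j=1,2,\dots,\tag{4}$$

$$\beta\bar E=\beta\bar E^{(\infty)}-\tfrac32\beta N\,(\ln P)'(\eta)+O(\beta^{-1/2+\delta/3}),\tag{5}$$

$$C_V=C^{(\infty)}+\tfrac94(\beta N)^2(\ln P)''(\eta)+O(\beta^{-1+\delta/3}).\tag{6}$$

*Here $n_0$ is the occupation of the state $k=0$, $\bar E$ is the average energy and $C_V$ is the heat capacity. The constants depend only on $\delta$ and $j$.*

Since $\beta N\asymp\beta^{-1/2}$, the errors in (5) and (6) are below the scale of the critical terms by the factor $\beta^{\delta/3}$. For $W=0$, $P$ is the universal cumulative distribution of [1], and (3)–(6) reduce to the critical-region solution given there.

### C. Universal Functions at Strong Coupling

Let $S=-S$ be a set of $m<\infty$ nonzero wave vectors. Write $\sigma=s+\sigma'$, where $s\in\mathbb R$ and $\sigma'=\sum_{k\in S}\sigma_ke^{ik\cdot\mathbf r}$ is real. Let $d\sigma'$ be the Lebesgue measure of the norm $(\sum|\sigma_k|^2)^{1/2}$. Let $h_\perp$ be the restriction of $h$ to functions of zero mean, and compress multiplication by $\sigma$ to that subspace. Define

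$$f_S(y,\eta)=\int\frac{ds\,d\sigma'}{(2\pi)^{m+1}}\,
\frac{\exp\left[is(\eta-y)-y\langle\sigma',(h_\perp+i\sigma)^{-1}\sigma'\rangle\right]}{\det_2\left(1+ih_\perp^{-1/2}\sigma h_\perp^{-1/2}\right)},\qquad P_S(\eta)=\int_0^\infty f_S\,dy.\tag{7}$$

Here $\det_2(1+\mathsf A)=\det[(1+\mathsf A)e^{-\mathsf A}]$ is the regularized determinant [20]. These functions contain no physical parameter, and $P_\emptyset$ is the ideal-gas function.

**Theorem 2.** *The function $P_S$ is entire and is positive on the real axis.*

*(a) Assume (1), and let $\lambda_k=0$ outside $S$. Let $\beta\to0$ with $\min_SG_k\to\infty$ and with $\eta$ tending to a finite limit. Then $\beta n_0$ converges, in distribution and with all moments, to the law with density $f_S(y,\eta)/P_S(\eta)$ on $y>0$. Moreover,*

$$\frac{Z_N}{Z^{(\infty)}}\prod_{k\in S}\left(\frac{G_k}{2\pi}\right)^{1/2}\to P_S(\eta).$$

*Equations (5) and (6) hold with $P_S$ in place of $P$, with errors $o(\beta^{-1/2})$ and $o(\beta^{-1})$.*

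*(b) On the two wings,*

$$P_S(\eta)\sim\prod_{k\in S}\left(\frac{k^2}{4\pi\eta}\right)^{1/2}\quad(\eta\to+\infty),\qquad
P_S(\eta)\sim\left(\frac{|\eta|}{4\pi^5}\right)^{m/2}P_\emptyset(\eta)\quad(\eta\to-\infty).\tag{8}$$

*As $\eta\to+\infty$, the scaled noncondensate occupation $\eta-y$ converges, with all moments, to*

$$\sum_{k\ne0}\frac{\Gamma_k-1}{k^2}.\tag{9}$$

*The $\Gamma_k$ are independent gamma variables of unit scale. Their shape parameter is $1/2$ for $k\in S$ and $1$ otherwise.*

**Conventions.** Below, $c$ and $C$ are positive constants and $\beta$ is small. The proofs use (1) only up to constant factors, and they allow $|\eta|\le2B$. Until the end of Sec. VI we take $\lambda_k=0$ for $|k|>B$.

## III. LOOP EXPANSION FOR THE DENSITY FLUCTUATIONS

Let $\mathcal V$ be the space of real trigonometric polynomials with $|k|\le B$, with norm $|\sigma|^2=\sum|\sigma_k|^2$. Its dimension is $d\le CB^3$. Also for complex coefficients, $\|\sigma\|_\infty\le\sqrt d\,|\sigma|$. We write $\sigma=s+\sigma'$, where $s$ is constant and $\sigma'$ lies in the zero-mean subspace $\mathcal V'$. Numbers are identified with constant elements of $\mathcal V$.

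Let $\mathsf W^t$ be the measure on Brownian loops $\xi$ of duration $t$, and put $\sigma(\xi)=\int_0^t\sigma(\xi(t'))dt'$. The normalization is $\operatorname{Tr}e^{-t(h+i\sigma)}=\int d\mathsf W^t\,e^{-i\sigma(\xi)}$. For a mass $\kappa>0$ define

$$\mu_{\beta,\kappa}=\sum_{\ell\ge1}\frac{e^{-\kappa\ell\beta}}\ell\mathsf W^{\ell\beta},\qquad\mu_{0,\kappa}=\int_0^\infty\frac{dt}te^{-\kappa t}\mathsf W^t,$$

$$\ln\chi_{\beta,\kappa}(\sigma)=\int d\mu_{\beta,\kappa}\left[e^{-i\sigma(\xi)}-1+i\sigma(\xi)\right],\qquad\beta\ge0.\tag{10}$$

Expanding logarithms of determinants identifies these functions. For $\beta>0$,

$$\det\left(1-e^{-\beta(h+1+i\sigma)}\right)^{-1}=\Xi\,e^{-i\beta sN_0}\chi_{\beta,1}(\sigma),\tag{11}$$

where $\Xi=\prod_k(1-e^{-\beta(k^2+1)})^{-1}$ and $N_0=\sum_k(e^{\beta(k^2+1)}-1)^{-1}$. For $\beta=0$,

$$\chi_{0,\kappa}(\sigma)=\det{}_2\left(1+i\mathsf A_\kappa(\sigma)\right)^{-1}=\mathbb E_\kappa e^{-i\sigma\cdot X},\qquad \mathsf A_\kappa(\sigma)=(h+\kappa)^{-1/2}\sigma(h+\kappa)^{-1/2}.$$

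Here $\mathbb E_\kappa$ refers to the Gaussian field with $\mathbb E_\kappa|\varphi_k|^2=(k^2+\kappa)^{-1}$ for all $k$, including $k=0$. The vector $X$ is the projection onto $\mathcal V$ of the centered density $|\varphi|^2-\mathbb E_\kappa|\varphi|^2$.

The second moment of a loop is

$$\int d\mathsf W^t\,\sigma(\xi)^2=t^2\sum_k|\sigma_k|^2\int_0^1du\sum_pe^{-t[(p+uk)^2+u(1-u)k^2]}.\tag{12}$$

It is at most $Ct^2(1+t^{-3/2})|\sigma|^2$. Hence $\int\sigma(\xi)^2d\mu_{\beta,1}\le C|\sigma|^2$. For $t\le B^{-2}$ it is at least $ct^{1/2}|\sigma|^2$.

Put $t_1=1/\max(\kappa,B^2,\|\sigma\|_\infty/5)$. Loops with $t\le t_1$ have $|\sigma(\xi)|\le5$, so $1-\cos\sigma(\xi)\ge c\,\sigma(\xi)^2$ for them. Keeping only these loops in the real part of (10), we obtain

$$-\ln|\chi_{\beta,\kappa}(\sigma)|\ge\frac{c|\sigma|^2}{(\kappa+B^2+\|\sigma\|_\infty)^{1/2}}\qquad\text{if }t_1\ge\beta.\tag{13}$$

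The condensate enters through

$$g_0(\sigma)=\langle0|(h+1+i\sigma)^{-1}|0\rangle,\qquad g_\beta(\sigma)=\beta\sum_{\ell\ge1}\langle0|e^{-\ell\beta(h+1+i\sigma)}|0\rangle.$$

Both have modulus at most 1 for real $\sigma$. The Appendix shows that the two differences below continue analytically to complex $\sigma$ with $\|\sigma\|_\infty<1/\beta$, and that in this domain

$$|\ln\chi_{\beta,1}-\ln\chi_{0,1}|\le C\beta^{1/2}|\sigma|^2+C\beta^{3/2}\|\sigma\|_\infty^3,\qquad|g_\beta-g_0|\le C\beta.\tag{14}$$

## IV. STRUCTURE OF THE CLASSICAL CRITICAL FUNCTION

### A. Fourier Representation

Let $\mathbb E'$ average over the centered Gaussian $\sigma'\in\mathcal V'$ for which $\mathbb E'e^{-i\sigma'\cdot x}=e^{-I(x)}$. Then $\mathbb E'|\sigma'|^2=\sum G_k\le C\beta^{-3/2+\delta}$, and the Gaussian tail bound gives

$$\operatorname{Prob}(\beta\|\sigma'\|_\infty>1)\le2\exp(-c\beta^{-1/2-\delta}/d).\tag{15}$$

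For $x\in\mathcal V$ define

$$q_j(x)=j!\int\frac{ds}{2\pi}\,\mathbb E'\left[e^{i\sigma\cdot x}\chi_{0,1}(\sigma)g_0(\sigma)^j\right].\tag{16}$$

By (13) this function is entire. Wick's rule gives $j!\,\chi_{0,1}g_0^j=\mathbb E_1[|\varphi_0|^{2j}e^{-i\sigma\cdot X}]$. So, for constant $x$, $q_j(x)$ is the density of the component $X_0$ weighted by $|\varphi_0|^{2j}e^{-I(X)}$.

Integrating (2) over $\eta$ turns $y=|\varphi_0|^2$ into a variable with Lebesgue measure. Compare this measure with the Gaussian one of mass $\kappa$. The ratio of the two, taken mode by mode, is $c_\kappa e^{\kappa\eta}$, and $X_0=\eta-b_\kappa$, where

$$c_\kappa=\frac1\kappa\prod_{k\ne0}\frac{e^{\kappa/k^2}}{1+\kappa/k^2},\qquad b_\kappa=\frac1\kappa-\sum_{k\ne0}\frac\kappa{k^2(k^2+\kappa)}.$$

The phase of $\varphi_0$ is removed by gauge invariance. Therefore

$$P_j(\eta)=c_1e^\eta q_j(\eta-b_1).\tag{17}$$

Both sides are continuous, so this holds for every $\eta$. For $j=0$ the same identity holds at any mass $\kappa$, with $c_\kappa e^{\kappa\eta}$, $b_\kappa$ and $\chi_{0,\kappa}$.

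### B. Lower Bound and Slow Variation

Put $M=B^{40}$.

**Lemma.** *For real constant $x$ with $|x|\le3B$, and complex $a\in\mathcal V+i\mathcal V$ with $|a|\le1/M$,*

$$q_j(x)\ge e^{-B^{25}},\qquad|q_j(x+a)-q_j(x)|\le\tfrac12q_j(x).\tag{18}$$

*Proof.* The idea is to split off the short loops, whose contribution to $X$ is nearly Gaussian. Let $p$ be the density of $X$ at mass $M$, and let $\psi(z)=\ln\mathbb E_Me^{z\cdot X}$. Then

$$\psi(z)=\sum_{n\ge2}\frac1n\operatorname{Tr}\mathsf A_M(z)^n=\tfrac12z\cdot\Pi z+\psi_3(z).$$

The eigenvalues of $\Pi$ are $\sum_p(p^2+M)^{-1}((p+k)^2+M)^{-1}\asymp M^{-1/2}$. We have $\|\mathsf A_M(z)\|\le\sqrt d|z|/M$ and $\|\mathsf A_M(z)\|_{\rm HS}^2\le CM^{-1/2}|z|^2$. Hence

$$|\nabla\psi_3(z)|\le C\sqrt d\,M^{-3/2}|z|^2\qquad\text{for }\sqrt d\,|z|\le M/2.\tag{19}$$

For real $u$ with $\|u\|_\infty\le M/2$ and any real $x\in\mathcal V$, Fourier inversion of the tilted law gives

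$$p(x+a)=e^{\psi(u)-u\cdot(x+a)}\int\frac{d\sigma}{(2\pi)^d}\,e^{\psi(u+i\sigma)-\psi(u)-i\sigma\cdot(x+a)}.\tag{20}$$

Since $e^{u(\xi)}d\mu_{0,M}\ge d\mu_{0,2M}$, we have $|e^{\psi(u+i\sigma)-\psi(u)}|\le|\chi_{0,2M}(\sigma)|$. By (13), this is at most $e^{-cB^{-8}|\sigma|}$ for $|\sigma|\ge B^{12}$. That region therefore contributes at most $\exp(-cB^4+CB^3\ln B)=o(1)$ to the integral. The whole integral is at most $\exp(CB^3\ln B)$ in modulus.

First let $|x|\le B^3$, and choose $u=\Pi^{-1}x$, so that $|u|\le CB^{23}$. For $|\sigma|\le B^{12}$, (19) shows that the exponent in the integral is $-\frac12\sigma\cdot\Pi\sigma+O(B^{-1/2})$. The Gaussian integral $\det(2\pi\Pi)^{-1/2}$ exceeds 1, and its part from $|\sigma|>B^{12}$ is also $o(1)$. Finally, $u\cdot a=o(1)$. Thus

$$p(x+a)=[1+o(1)]\,e^{\psi(u)-u\cdot x}\det(2\pi\Pi)^{-1/2}.$$

Because $\psi(u)\ge0$, this implies

$$p(x)\ge\tfrac12e^{-CB^{20}|x|^2}\qquad(|x|\le B^3).\tag{21}$$

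Next let $|x|>B^3$, and choose $u=\epsilon B^{23}x/|x|$ with a small constant $\epsilon$. Then $\psi(u)\le C\epsilon^2B^{26}\le\frac12u\cdot x$, so $|p(x+a)|\le e^{-cB^{23}|x|}$. The two cases together give, for every real $x$,

$$|p(x+a)-p(x)|\le\tfrac14p(x)+e^{-cB^{26}-|x|}.\tag{22}$$

Now we restore the long loops. Since $\mu_{0,1}-\mu_{0,M}\ge0$, the ratio $\chi_{0,1}/\chi_{0,M}$ is the characteristic function of a centered probability law. By (12), its second moment is at most $Cd$. The factor $g_0$ is also a characteristic function. It belongs to the occupation vector of a Brownian path with uniform starting point and exponential duration $t$, and this vector has length at most $t\sqrt d$.

Consequently there is a probability measure $\nu_j$, with second moment at most $Cd$, such that

$$q_j(x)=j!\int_{\mathcal V'}(p*\nu_j)(x+x')\,e^{-I(x')}dx'.\tag{23}$$

At least half of $\nu_j$ lies in the ball of radius $B^2$. By (21),

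$$(p*\nu_j)(x+x')\ge e^{-CB^{24}}\qquad(|x|\le3B,\ |x'|\le1).\tag{24}$$

On the ball $|x'|\le\beta$ we have $I\le1$, and the volume of this ball is at least $e^{-CB^3\ln B}$. This proves the first bound in (18).

For the second bound, insert (22) into (23). The first term gives $\frac14q_j(x)$. The second gives at most $\exp(-cB^{26}+CB^3\ln B)$, which is negligible by the first bound. ∎

From (17), (18) and Cauchy's estimates we obtain, for $|\eta|\le2B$ and complex $|a|\le1/M$,

$$e^{-2B^{25}}\le P\le1,\qquad\frac{P_j(\eta+a)}{P_j(\eta)}=1+O(M|a|),\qquad(\ln P)^{(n)}=O(M^n),\quad n=1,2.\tag{25}$$

## V. PARTITION FUNCTION AND MOMENTS OF THE CONDENSATE OCCUPATION

### A. Reduction to the Time-Averaged Density

Let $Z_{N,j}=\operatorname{Tr}(a_0^{\dagger j}a_0^je^{-\beta H})$. The operator $a_0^{\dagger j}a_0^j$ has a nonnegative kernel and norm at most $N^j$. The Feynman–Kac formula therefore represents $Z_{N,j}$ as the integral of $\exp(-\int_0^\beta W\,dt)$ against a positive, interaction-free path measure $\mathfrak m_j$. We split the exponent exactly:

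$$\int_0^\beta W\,dt=I\Big(\int_0^\beta\rho\,dt\Big)+Q,\qquad Q=\frac1{4\beta}\sum_k\lambda_k\int_0^\beta\!\!\int_0^\beta|\rho_k(t)-\rho_k(t')|^2dt\,dt'.$$

Let $Z^{\rm st}_{N,j}$ be the same integral with $Q$ omitted.

To bound $Q$, let $\Phi$ be the real or imaginary part of $\rho_k$. For real $u$,

$$e^{u\Phi}Ke^{-u\Phi}=K+u(2\nabla\Phi\cdot\nabla+\Delta\Phi)-u^2|\nabla\Phi|^2.$$

The middle term generates a unitary group, and $|\nabla\Phi|^2\le k^2N$. Trotter's formula and Hölder's inequality for Schatten norms give

$$\|e^{u\Phi}e^{-tK}e^{-u\Phi}\|_{\beta/t}\le e^{tu^2k^2N}\|e^{-tK}\|_{\beta/t}.$$

Apply Hölder's inequality once more and use $\operatorname{Tr}e^{-\beta K}\le Z^{(\infty)}$. This yields

$$\int d\mathfrak m_j\,e^{u[\Phi(t)-\Phi(t')]}\le N^jZ^{(\infty)}e^{\beta u^2k^2N}.$$

Averaging over a Gaussian $u$ shows that the integral of $\exp\{[\Phi(t)-\Phi(t')]^2/(8\beta k^2N)\}$ is at most $\sqrt2N^jZ^{(\infty)}$.

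Put $\epsilon_Q=4\beta^2N\sum k^2\lambda_k$, so that $\epsilon_Q\le C\beta^\delta$. The quantity $Q/\epsilon_Q$ is a convex combination of the exponents just considered. By Jensen's inequality, $e^{Q/\epsilon_Q}$ obeys the same integral bound. Separating the event $Q>\beta^{\delta/2}$, we find

$$0\le Z^{\rm st}_{N,j}-Z_{N,j}\le\beta^{\delta/2}Z^{\rm st}_{N,j}+\sqrt2N^jZ^{(\infty)}\exp(-c\beta^{-\delta/2}).\tag{26}$$

The last term is negligible on the scale $Z^{(\infty)}P$ by (25), since $B^{25}\ll\beta^{-\delta/2}$.

### B. Classical Limit with a Relative Error

We write $e^{-I}$ as an average $\mathbb E'$ and impose the particle number by a Fourier integral. Equation (11) and Wick's rule give the exact formula

$$\frac{\beta^{j-1}e^{-\beta N}}\Xi Z^{\rm st}_{N,j}=j!\int_{-\pi/\beta}^{\pi/\beta}\frac{ds}{2\pi}\,\mathbb E'\left[e^{isx}\chi_{\beta,1}\,g_\beta^j\right],\qquad x=\beta(N-N_0).\tag{27}$$

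The Appendix shows that

$$x=\eta-b_1+O(\beta^{1/2}),\qquad\frac{\beta\,\Xi\,e^{\beta N}}{Z^{(\infty)}}=c_1e^\eta\left[1+O(\beta^{1/2})\right].\tag{28}$$

We now compare (27) with (16). Write

$$\chi_{\beta,1}g_\beta^j=\chi_{0,1}\sum_{l=0}^j\binom jlg_0^l\,m_l,\qquad m_l=\frac{\chi_{\beta,1}}{\chi_{0,1}}(g_\beta-g_0)^{j-l}.$$

By (14), $m_l-\delta_{lj}$ is analytic and $O(\beta^{1/4})$ on the complex ball of radius $R_1=\beta^{-1/8}$. We replace $m_l$ by its Taylor polynomial of degree $J=\lceil B^{26}\rceil$ and extend the $s$ integral to the whole line. The resulting errors are as follows.

* For $|\sigma|\le R_1/4$, the Taylor remainder is $O(4^{-J})$.
* For $|\sigma|>R_1/4$, (13) gives $|\chi_{0,1}|\le e^{-|\sigma|}$. The polynomial is at most $e^{|\sigma|/2}$ there.
* In the same outer region, $|\chi_{\beta,1}|\le e^{-|\sigma|}$ if $\beta\|\sigma'\|_\infty\le1$. Otherwise we use $|\chi_{\beta,1}|\le1$ and (15).

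The total error is $O(e^{-B^{26}})$. By (18), this is negligible compared with $q_0(x)$.

Take orthonormal coordinates in $\mathcal V$. A monomial $\sigma^\alpha$ of degree $n$ in $m_l-\delta_{lj}$ has a coefficient of modulus at most $C\beta^{1/4}(\sqrt d/R_1)^n$. Under the integral it acts as $(-i\partial)^\alpha$ on $q_l$. By (18) and Cauchy's estimate on the polydisc of radius $1/(M\sqrt d)$,

$$|\partial^\alpha q_l(x)|\le2(JM\sqrt d)^nq_l(x),\qquad n\le J.$$

There are at most $d^n$ such monomials, and $d^2JM\le CB^{72}\ll R_1$. The sum over $n$ is therefore bounded by a convergent geometric series. The right side of (27) equals

$$q_j(x)+O(\beta^{1/4})\sum_{l\le j}q_l(x).$$

Combining this with (17), (25), (26) and (28) proves (3). It also proves (4) for the factorial moments $Z_{N,j}/Z_N$, because $\langle y^l\rangle\le1+\langle y^j\rangle$ for $l\le j$. Passing to ordinary moments adds $O(\beta)(1+\langle y^j\rangle)$, which completes (4).

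## VI. AVERAGE ENERGY AND HEAT CAPACITY

Equation (3) cannot simply be differentiated, because $\eta$ changes by order one when $\beta$ changes by a fraction $\beta^{1/2}$. We control the derivatives through the following form of the two-constants theorem [21].

*Suppose $F$ is analytic in the unit disc, $|F|\le A$ there, and $|F|\le\epsilon\le A$ on the real diameter. Then*

$$|F(z)|\le C\epsilon\qquad\text{for }|z|\le\frac c{1+\ln(A/\epsilon)}.\tag{29}$$

Indeed, $\ln|F|$ is subharmonic in each half-disc, and near the origin the harmonic measure of the arc is $O(|\operatorname{Im}z|)$.

Define

$$\Lambda(w,v)=\ln\operatorname{Tr}e^{-\beta(wK+vW)},\qquad\mathcal Z(w)=\frac{\operatorname{Tr}e^{-\beta(wK+W)}}{Z^{(\infty)}(\beta w)},\qquad r=\beta^{1/2}B^{-41}.$$

Let $\eta(w)=\beta w[N-N_c(\beta w)]$. At $w=v=1$ we have $\beta\bar E=-(\partial_w+\partial_v)\Lambda$ and $C_V=(\partial_w+\partial_v)^2\Lambda$.

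### A. A Bound at Complex Temperature

We claim that

$$|\mathcal Z(w)|\le e^{3B}\qquad\text{for }|w-1|\le r.\tag{30}$$

Add to $\sigma=s+\sigma'$ an independent real Gaussian field that depends on $\tau\in[0,1]$:

$$\tilde\sigma=\sum_k\sum_{0<|n|\le n_*}\sigma_{kn}e^{ik\cdot\mathbf r+2\pi in\tau},\qquad\mathbb E|\sigma_{kn}|^2=G_k.$$

Let $U_w$ be the time-ordered exponential of $-\beta[w(h+1)+i\sigma+i\tilde\sigma(\tau)]$ over one period. Put

$$\Psi(w)=\sum_{\ell\ge1}\frac1\ell\left[\operatorname{Tr}U_w^\ell-\operatorname{Tr}e^{-\ell\beta w(h+1)}\right].$$

Trotter's formula and Hölder's inequality give $|\operatorname{Tr}U_w^\ell|\le\operatorname{Tr}e^{-\ell\beta(\operatorname{Re}w)(h+1)}$. Hence $\Psi$ is analytic and $O(\beta^{-3/2})$ for $|w-1|\le1/2$. Moreover,

$$\frac{e^{-\beta wN}\operatorname{Tr}e^{-\beta(wK+W)}}{\Xi(\beta w)}=\lim_{n_*\to\infty}\frac\beta{2\pi}\int_{-\pi/\beta}^{\pi/\beta}ds\,e^{i\beta sN}\,\mathbb E\,e^{\Psi(w)}.\tag{31}$$

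For real $w$ this follows from the Feynman–Kac formula and Parseval's identity in $\tau$. Vitali's theorem extends it to complex $w$.

For real $w$ we have

$$\Psi(w)=\int d\mu_{\beta w,1}\left(e^{-i\sigma(\xi)/w-i\vartheta(\xi)}-1\right),$$

where $\vartheta$ is the phase accumulated from $\tilde\sigma$. Its mean vanishes by translation invariance. Put $n_p=(e^{\beta w(p^2+1)}-1)^{-1}$ and $e_{pk}=\beta w[(p+k)^2-p^2]$. Summing over $\ell$, as in (12), gives

$$\int\vartheta^2d\mu_{\beta w,1}=\beta^2\sum_{k,n}|\sigma_{kn}|^2\sum_p\frac{(n_p-n_{p+k})\,e_{pk}}{e_{pk}^2+4\pi^2n^2}\le Y:=C\beta^{3/2}\sum_{k,n}\frac{k^2|\sigma_{kn}|^2}{n^2}.$$

Here the numerators are nonnegative, and their sum over $p$ is $2\beta wk^2N_0(\beta w)$. The variable $Y$ is a positive Gaussian quadratic form with $\mathbb EY\le C\beta^\delta$. Hence $\mathbb Ee^Y\le2$, uniformly in $n_*$.

The function $\Psi(w)+i\beta sN_0(\beta w)$ is thus bounded by $C(1+|\sigma|^2+Y)$ for real $|w-1|\le1/2$. It is bounded by $C\beta^{-3/2}$ on the corresponding disc. By (29) and Cauchy's estimate, for $|w-1|\le r$,

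$$|\Psi(w)-\Psi(1)|\le Cr\ln(1/\beta)\,(1+|\sigma|^2+Y)+CB^{-41}|s|.\tag{32}$$

Let $D=-\ln|\chi_{\beta,1}(\sigma)|$. The inequality $1-\cos a\le2[1-\cos(a+b)]+b^2$ gives $\operatorname{Re}\Psi(1)\le-D/2+Y/2$.

Suppose first that $\beta\|\sigma'\|_\infty\le1$. Then (13) gives $D\ge c\beta^{1/2}|\sigma|^2$, and also $D\ge c|\sigma|/B$ when $|\sigma|\ge1$. These bounds absorb the $\sigma$-dependent terms in (32). Therefore $\operatorname{Re}\Psi(w)\le C+Y$.

In the opposite case we use

$$\operatorname{Re}\Psi(w)\le\ln\Xi(\beta\operatorname{Re}w)-\operatorname{Re}\ln\Xi(\beta w)\le C\beta^{-3/2}r^2\le\beta^{-1/2},$$

which is outweighed by the probability (15). So (31) is bounded by a constant.

By (A2) in the Appendix, $|\Xi(\beta w)e^{\beta wN}/Z^{(\infty)}(\beta w)|\le C\beta^{-1}e^{|\eta(w)|}$. Since $|\eta(w)-\eta|\le CB^{-41}$, this proves (30).

### B. Derivatives of the Free Energy

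For real $|w-1|\le r$, apply (3) with $\beta$ replaced by $\beta w$ and $\lambda_k$ by $\lambda_k/w$. This changes $G_k$ to $G_k/w^2$.

Under $G\to vG$, the function $\ln P$ is convex in $v$. By (25) it lies in $[-2B^{25},0]$ for $0\le v\le2$. The change of couplings therefore alters $P$ only by a factor $1+O(rB^{25})$. It follows that

$$\mathcal Z(w)-P(\eta(w))=O(\beta^{\delta/2})P(\eta)$$

on the real diameter of the disc $|w-1|\le r$. By (25) and (30), this difference is at most $2e^{3B}$ on the whole disc.

Now apply (29), with $\ln(A/\epsilon)\le CB^{25}$. The $n$th derivative of the difference at $w=1$, for $n=1,2$, is

$$O\left(\beta^{\delta/2}(B^{66}\beta^{-1/2})^n\right)P(\eta).$$

Comparing the sums for $N_c$ and $\beta\partial_\beta N_c$ with integrals gives $\eta'(1)=\frac32\beta N+O(B)$. Also $\eta''(1)=O(\beta^{-1/2})$. Using (25) and $\beta^{\delta/2}B^{132}\le\beta^{\delta/3}$, we obtain

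$$(\ln\mathcal Z)'(1)=\tfrac32\beta N(\ln P)'+O(\beta^{-1/2+\delta/3}),$$

$$(\ln\mathcal Z)''(1)=\tfrac94(\beta N)^2(\ln P)''+O(\beta^{-1+\delta/3}).$$

It remains to bound the $v$ derivatives. In the interacting path measure, the variable $\mathcal I=\int_0^\beta W\,dt$ is nonnegative. By (3) and (25), $\langle e^{\mathcal I}\rangle\le Z^{(\infty)}/Z_N\le e^{3B^{25}}$. Hence

$$|\partial_v\Lambda|=\langle\mathcal I\rangle\le CB^{25},\qquad\partial_v^2\Lambda\le\langle\mathcal I^2\rangle\le CB^{50}.$$

The function $\Lambda$ is jointly convex, and $\partial_w^2\Lambda=O(\beta^{-3/2})$. Consequently $|\partial_w\partial_v\Lambda|\le C\beta^{-3/4}B^{25}$. All these terms fit within the errors of (5) and (6).

Finally, we restore the harmonics with $|k|>B$. By (1), they add a potential between $0$ and $C\beta^7$. The path weights and the Gibbs weights of the ordered eigenvalues change by factors $1+O(\beta^8)$. Since $\langle(\beta H)^2\rangle=O(\beta^{-3})$, the changes in $\beta\bar E$ and $C_V$ are $O(\beta^5)$. This completes the proof of Theorem 1.

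## VII. UNIVERSAL STRUCTURE OF THE CRITICAL REGION AT STRONG COUPLING

### A. Critical Region

We now prove Theorem 2. The constants may depend on $S$. For the classical estimates, $B$ can be taken to be a large fixed number.

After multiplication by $\prod_S(G_k/2\pi)^{1/2}$, the average $\mathbb E'$ in (16) becomes

$$\int\frac{d\sigma'}{(2\pi)^m}\exp\Big(-\sum_S\frac{|\sigma_k|^2}{2G_k}\Big).\tag{33}$$

By (13), $|\chi_{0,1}(\sigma)|\le Ce^{-c|\sigma|^{3/2}}$. Dominated convergence shows that $\prod_S(G_k/2\pi)^{1/2}P_j$ tends to an entire function, locally uniformly in complex $\eta$.

The limit is positive on the real axis. Indeed, in (23) the normalized Gaussian weight tends to a delta function in the harmonics $S$, and (24) bounds the remaining integral from below. Since $|g_0|\le1$, the limiting moments are at most $Cj!$, so they determine a unique law.

To identify this law, fix $\varphi_0=\sqrt y$ and integrate over the other amplitudes:

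$$\mathbb E\exp\Big[-is\sum_{k\ne0}(|\varphi_k|^2-k^{-2})-i\sigma'\cdot\varrho\Big]=\frac{\exp[-y\langle\sigma',(h_\perp+i\sigma)^{-1}\sigma'\rangle]}{\det_2(1+ih_\perp^{-1/2}\sigma h_\perp^{-1/2})}.$$

Thus $\prod_S(G_k/2\pi)^{1/2}P_j=\int_0^\infty y^jf^G_S\,dy$. Here $f_S^G\ge0$ is given by (7) with the Gaussian factor of (33) inserted.

We need a bound that is uniform in $G$. Shift the contour by $is\to is+\alpha$, with $|\alpha|\le1/2$. The modulus of the inverse determinant is then at most $C\prod_n(1+a_n^2)^{-1/2}$, where the $a_n$ are the eigenvalues of $(h_\perp+\alpha)^{-1/2}\sigma(h_\perp+\alpha)^{-1/2}$.

By the min–max principle, the $n$th such eigenvalue of either sign is at least as large in modulus as the $(n+1)$th one of $\mathsf A_1(\sigma)$. The inverse determinant is therefore bounded by

$$C(1+\|\sigma\|_\infty^2)\,|\chi_{0,1}(\sigma)|\le Ce^{-c|\sigma|^{3/2}}.$$

Next put $\zeta=(h_\perp+\alpha+i\sigma)^{-1}\sigma'$. Then $\operatorname{Re}\langle\sigma',\zeta\rangle\ge\frac12\|\zeta\|^2$. Also

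$$|\sigma'|^2=|\langle(h_\perp+\alpha-i\sigma)\sigma',\zeta\rangle|\le C(1+|\sigma|)\,|\sigma'|\,\|\zeta\|.$$

Hence $\operatorname{Re}\langle\sigma',\zeta\rangle\ge c|\sigma'|^2/(1+|\sigma|)^2$. Apart from the factor $e^{\alpha(\eta-y)}$, the integrand of (7) is thus at most

$$Ce^{-|\sigma|}\left(1+\sqrt y\,|\sigma'|\right)^{-m-1}.\tag{34}$$

Choosing $\alpha=-\frac12\operatorname{sign}(\eta-y)$ gives

$$|f_S|,\ f_S^G\le Ce^{-|\eta-y|/2}(1+y)^{-m/2}.\tag{35}$$

Dominated convergence now identifies the limit of $\prod_S(G_k/2\pi)^{1/2}P_j$ as $\int_0^\infty y^jf_S\,dy$. Part (a) follows from Theorem 1 and the method of moments. The derivatives of $\ln P$ converge because the convergence is locally uniform in complex $\eta$.

### B. Asymptotics at the Wings of the Critical Region

**Condensed phase.** Put $\eta=y+x$, and rescale $\sigma'\to\sigma'/\sqrt y$ in (7). As $y\to\infty$, the term of the exponent that contains the resolvent tends to $-\sum_S|\sigma_k|^2/(k^2+is)$. By (34) we may pass to the limit and perform the Gaussian integral:

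$$y^{m/2}f_S(y,y+x)\to\prod_{k\in S}\Big(\frac{k^2}{4\pi}\Big)^{1/2}\int\frac{ds}{2\pi}\,e^{isx}\prod_{k\ne0}\frac{e^{is/k^2}}{1+is/k^2}\prod_{k\in S}\Big(1+\frac{is}{k^2}\Big)^{1/2}.$$

The remaining integral is the probability density of (9). By (35),

$$\eta^{m/2}f_S(\eta-x,\eta)\le C(1+|x|)^{m/2}e^{-|x|/2}.$$

We may therefore integrate against any power of $x$. This proves (9) and the first formula in (8).

**Noncondensed phase.** The function $b_\kappa$ is decreasing, and $b_\kappa\sim-2\pi^2\sqrt\kappa$ as $\kappa\to\infty$. Choose $\kappa$ so that $b_\kappa=\eta$. By the general-mass form of (17), $P_S(\eta)$ is $c_\kappa e^{\kappa\eta}$ times the density at the origin of $(X_0,(X_k)_{k\in S})$ at mass $\kappa$.

As $\kappa\to\infty$, the covariance of this vector is asymptotic to $\pi^2\kappa^{-1/2}$ times the identity. The estimate (19), with $\kappa$ in place of $M$, shows that the vector multiplied by $\kappa^{1/4}$ has a Gaussian limit. By (13), its characteristic function is dominated by $\exp[-c|\sigma|^2/(1+|\sigma|)^{1/2}]$, so the densities converge too.

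The density at the origin is thus asymptotic to $(\sqrt\kappa/2\pi^3)^{(m+1)/2}$. Dividing by the same expression for $m=0$ gives the second formula in (8). Theorem 2 is proved.

## VIII. CONCLUSIONS AND DISCUSSIONS

The constraint-cut-off solution of [1] survives a strong smooth interaction, provided the step function is accompanied by the classical Boltzmann weight in (2). The relations between the critical function, the energy and the heat capacity keep their ideal-gas form. The admissible couplings exceed those of [8–11] by a factor $N^{1-\epsilon}$, and the number of atoms is fixed exactly.

For finitely many harmonics, strong coupling produces a second kind of universality. The interaction becomes a set of constraints $\varrho_k=0$, $k\in S$, and its amplitudes drop out. In the canonical ensemble, a Kac potential with $R\propto L$ and compactly supported $\hat\phi$ therefore has a different critical region from the ideal gas whenever $S$ is nonempty. This is so although its mean-field energy is a mere constant.

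By (9), the cumulants of the scaled noncondensate occupation on the condensed wing are

$$(n-1)!\Big[s_n-\frac12\sum_{k\in S}|k|^{-2n}\Big],\qquad n\ge2.$$

If $S$ consists of the six shortest vectors, the variance falls from $s_2\approx16.53$ to $s_2-3$. The factor $1/2$ is known from Bogoliubov theory deep in the condensed phase [22, 23]. Equation (7) continues that behavior through the whole critical region.

The results have three limits. First, when many harmonics are strongly coupled, Theorem 1 reduces the quantum problem to the classical function (2) but does not evaluate that function. Second, the potential must be long-ranged. References [8–11] allow rougher or shorter-ranged potentials at bounded coupling and treat correlation functions that we do not consider. Third, we make no claim once the collective frequencies reach the temperature. The error exponents have not been optimized.

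## APPENDIX. DERIVATION OF THE QUANTUM CORRECTIONS

We use the elementary inequality

$$0\le\frac1{E^2}-\frac{\beta^2}{4\sinh^2(\beta E/2)}\le\min\Big(\frac{\beta^2}{12},\frac1{E^2}\Big).\tag{A1}$$

If $E=E_p\ge(p+a)^2$ for some fixed vector $a$, the sum of the right side over $p\in\mathbb Z^3$ is $O(\beta^{1/2})$, uniformly in $a$.

**Proof of (14).** First take $\|\sigma\|_\infty<1$ and expand (10) in powers of $\sigma$. Insert (12) in the quadratic term, and sum over $\ell$ or integrate over $t$. The difference between the quantum and classical terms is then given by (A1) with $E=1+(p+uk)^2+u(1-u)k^2$. It is a quadratic polynomial bounded by $C\beta^{1/2}|\sigma|^2$.

The quantum term of order $n\ge3$ is $\beta\sum_{\ell\ge1}F_n(\ell\beta)$, where

$$F_n(t)=\frac{e^{-t}}{t\,n!}\int d\mathsf W^t\,[-i\sigma(\xi)]^n.$$

Extended by zero to $t<0$, this function is continuous and decays exponentially. Its Fourier transform is

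$$\int F_n(t)e^{-i\omega t}dt=\frac{(-i)^n}n\operatorname{Tr}\left[(h+1+i\omega)^{-1}\sigma\right]^n.$$

For $|\omega|\ge1$, the resolvent has norm at most $1/|\omega|$ and squared Hilbert–Schmidt norm at most $C|\omega|^{-1/2}$. The trace is therefore at most $C\|\sigma\|_\infty^n|\omega|^{3/2-n}$.

By Poisson summation, the quantum term is the sum of these transforms over $\omega_l=2\pi l/\beta$, $l\in\mathbb Z$. The classical term is the one with $l=0$. The sum over $l\ne0$ and $n\ge3$ converges for complex $\|\sigma\|_\infty<1/\beta$, and it is $O(\beta^{3/2}\|\sigma\|_\infty^3)$. Both logarithms in (14) are analytic near real $\sigma$, so the identity extends to all real $\sigma$ in this domain. This proves the first bound.

For the second, put $\mathsf H=h+1+i\sigma$. Poisson summation, now with a jump at $t=0$, gives

$$g_\beta-g_0=-\frac\beta2+2\sum_{l\ge1}\langle0|\mathsf H(\mathsf H+i\omega_l)^{-1}(\mathsf H-i\omega_l)^{-1}|0\rangle.$$

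We have $\|\mathsf H^\dagger|0\rangle\|\le1+\|\sigma\|_\infty$ and $\|(\mathsf H\pm i\omega_l)^{-1}\|\le(\omega_l-\|\sigma\|_\infty)^{-1}$. So the $l$th term is $O(\beta/l^2)$, which proves the second bound.

**Proof of (28).** Define

$$F(u)=u\beta N_c+\sum_{k\ne0}\ln\frac{1-e^{-\beta k^2}}{1-e^{-\beta(k^2+u)}}.$$

Then

$$\frac{\Xi\,e^{\beta N}}{Z^{(\infty)}}=\frac{e^{\eta+F(1)}}{1-e^{-\beta}},\qquad\beta(N-N_0)=\eta+F'(1)-\frac\beta{e^\beta-1}.\tag{A2}$$

We have $F(0)=F'(0)=0$ and

$$F''(u)=\sum_{k\ne0}\frac{\beta^2}{4\sinh^2[\beta(k^2+u)/2]}=\sum_{k\ne0}\frac1{(k^2+u)^2}+O(\beta^{1/2}),$$

by (A1). Integrating over $0\le u\le1$ gives $F'(1)=1-b_1+O(\beta^{1/2})$ and $F(1)=\ln c_1+O(\beta^{1/2})$. This proves (28).

Since $|\sinh z|\ge\sinh\operatorname{Re}z$, the value $F(1)$ stays bounded when $\beta$ is replaced by $\beta w$ with complex $|w-1|\le1/2$. This is the bound used in Sec. VI A.
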